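\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Rn}{\mathcal{R}_n}
\newcommand{\Rnm}{\mathcal{R}_n\langle m\rangle}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\MUR}{MU_{\mathbb{R}}}
\newcommand{\BPR}{BP_{\mathbb{R}}}
\newcommand{\MUG}{MU^{(\!(G)\!)}}
\newcommand{\BPG}{BP^{(\!(G)\!)}}

\title{Models of Lubin--Tate spectra via additive polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

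\begin{abstract}
Beaudry, Hill, Shi and Zeng constructed Real oriented Lubin--Tate spectra of height $h=2^{n-1}m$ whose coefficient rings carry an explicit action of $C_{2^n}$. We give a short proof of their theorem. Modulo $(2,v_1,\ldots,v_{h-1})$, the group action produces a factorization of $x+v_hx^{2^h}$ into additive polynomials. A comparison of degrees shows that this factorization is rigid, and Nakayama's lemma then identifies the Lubin--Tate ring.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
We give a new proof of the main theorem of Beaudry--Hill--Shi--Zeng \cite{BHSZ}. The theorem has an algebraic part and a topological part.
\begin{itemize}
\item \emph{Algebraic results.} An explicit complete local ring $R(k,m)$ with an action of $C_{2^n}$ carries a universal deformation of a formal group law of height $2^{n-1}m$. The difficulty of the theorem lies here. We derive it from one congruence between power series and one elementary fact about polynomials, both proved in Section~\ref{sec:formulas}.
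\item \emph{Topological results.} The ring $R(k,m)$, with its group action, is the homotopy of a Lubin--Tate spectrum, and this spectrum is oriented by the norm of $\BPR$. As in \cite{BHSZ}, we pass from algebra to topology by the theorems of Goerss--Hopkins--Miller and Hahn--Shi.
\end{itemize}

\subsection{Motivation}
The Morava stabilizer group acts on Lubin--Tate theory \cite{GH,Rezk}, and the homotopy fixed points of its finite subgroups are higher analogues of real $K$-theory. At the prime $2$ and height $2^{n-1}m$, one such subgroup is cyclic of order $2^n$ \cite{Hewett}. To compute with it one needs its action on the coefficient ring, which is hard to describe in the usual deformation parameters.

The norms of Real bordism introduced by Hill, Hopkins and Ravenel \cite{HHR} supply better parameters, which the cyclic group permutes up to sign. Beaudry, Hill, Shi and Zeng proved that these give a presentation of the Lubin--Tate ring, a description they attribute to unpublished work of Hill--Hopkins--Ravenel. Their theorem and its formulas underlie recent work of Carrick--Hill \cite{CH} and Quinn--Zhu \cite{QZ}.

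The proof in \cite{BHSZ} has two stages. The first uses lattices spanned by coefficients of logarithms to obtain a recursion relating the parameters for $C_{2^n}$ to those for $C_{2^{n-1}}$. The second compares ideals by induction along the chain of subgroups, with a further downward induction at each step. The closest later argument we know is the nilpotence theorem of Carrick and Hill \cite[Theorem 3.1]{CH}, which also applies this recursion inductively. Our proof passes from $C_{2^n}$ to $C_2$ in one step, and needs neither the lattices nor the intermediate subgroups and ideals.

\subsection{Main results}\label{sec:main}
Fix $n,m\geq 1$, let $G=C_{2^n}$ with generator $\gamma$, and put
\[
N=2^{n-1},\qquad h=Nm,\qquad q=2^m-1,\qquad \beta=\frac{2^h-1}{2^m-1}.
\]
The integers $q$ and $\beta$ are odd. We write $G\cdot x$ for the list $x,\gamma x,\ldots,\gamma^{N-1}x$.

Let $\MUG=N_{C_2}^G\MUR$ and $\BPG=N_{C_2}^G\BPR$. The underlying homotopy of $\BPG$ is
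\[
\Rn=\Z_{(2)}[G\cdot t_1,G\cdot t_2,\ldots],\qquad |t_i|=2(2^i-1),\qquad \gamma^Nt_i=-t_i;
\]
see Section~\ref{sec:Rn}. The inclusion $BP_*\subseteq \Rn$ gives a $2$-typical formal group law $\Fc$ over $\Rn$. Let $v_i$ be the Araki generators and $I_r=(2,v_1,\ldots,v_{r-1})$. We use the same names for their images in any $\Rn$-algebra. For $0\leq j<N$, set
\[
T_j(x)=x+\sum_{i\geq 1}\gamma^j(t_i)\,x^{2^i}.
\]
The following congruence is all that we need to know about the $v_r$.

\begin{theorem}\label{thm:formula}
For every $r\geq 1$,
\[
T_{N-1}\circ\cdots\circ T_1\circ T_0(x)\equiv x+v_rx^{2^r}\pmod{I_r,\ x^{2^r+1}}.
\]
\end{theorem}

For a finite field $k$ of characteristic $2$, let
\[
R(k,m)=W(k)[G\cdot t_1,\ldots,G\cdot t_{m-1},G\cdot u][G\cdot u^{-1}]^\wedge_{\mm},
\]
where $|u|=2$, the completion is taken in each degree, and
\[
\mm=(G\cdot t_1,\ldots,G\cdot t_{m-1},G\cdot(u-\gamma u)).
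\]
Let $k^\times[q]$ be the group of $q$th roots of unity in $k$, and let $\Gal=\Gal(k/\F_2)$. The group
\[
G(k,m)=G\times(\Gal\ltimes k^\times[q])
\]
acts on $R(k,m)$ as follows. The generator $\gamma$ acts $W(k)$-linearly as the notation indicates, with $\gamma^Nt_i=-t_i$ and $\gamma^Nu=-u$. The Galois group acts on the coefficients $W(k)$. An element $\zeta\in k^\times[q]$ acts $W(k)$-linearly, fixes each $\gamma^jt_i$, and multiplies each $\gamma^ju$ by the Teichm\"uller lift of $\zeta^{-1}$.

Since $q$ is odd, there is a $G$-equivariant ring map
\begin{equation}\label{eq:f}
f\colon \Rn\longrightarrow R(k,m),\qquad
t_i\longmapsto\begin{cases}t_i&i<m,\\ u^q&i=m,\\ 0&i>m.\end{cases}
\end{equation}
Let $F_h=f_*\Fc$, and let $\Gamma_h$ be its reduction modulo $\mm$. The next three statements make up the main theorem of \cite{BHSZ}.

\begin{theorem}[{\cite[Theorem 1.3, Corollary 1.4]{BHSZ}}]\label{thm:deformation}
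In $R(k,m)$ we have $I_h=\mm$ and $v_h\equiv u^{2^h-1}\pmod{\mm}$. The law $\Gamma_h$ has height $h$, and $F_h$ is a universal deformation of it.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{BHSZ}}]\label{thm:model}
The law $\Gamma_h$ is defined over $\F_2$, independently of $k$. There is a Lubin--Tate theory $E(k,\Gamma_h)$, functorial in $k$, with
\[
\pi_*E(k,\Gamma_h)\cong R(k,m).
\]
The group $G(k,m)$ is a subgroup of the Morava stabilizer group $\G(k,\Gamma_h)$, and the isomorphism is $G(k,m)$-equivariant.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.7]{BHSZ}}]\label{thm:orientation}
There are $G$-equivariant maps of homotopy commutative ring spectra
\[
\MUG\longrightarrow\BPG\xrightarrow{\ \phi\ }E(k,\Gamma_h)
\]
such that $\pi_*^e\phi=f$.
\end{theorem}

The same method applies before completion, to the ring
\[
\Rnm=\Rn/(G\cdot t_{m+1},G\cdot t_{m+2},\ldots)=\pi_*^e\BPG\langle m\rangle .
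\]

\begin{theorem}[{\cite[Theorem 1.2]{BHSZ}, \cite[Corollary 3.3]{CH}}]\label{thm:height}
In $\Rnm$, the following hold.
\begin{enumerate}
\item $v_r\in I_r$ for all $r>h$.
\item The sequence $(2,v_1,\ldots,v_h)$ is regular.
\item There is a homogeneous multiple $D$ of $v_h$ such that $D^{-1}\Rnm/I_h\cong\F_2[t_m^{\pm1}]$, with $v_h\mapsto t_m^\beta$. In particular, $\Fc$ has height exactly $h$ over this ring.
\end{enumerate}
\end{theorem}

No result of \cite{BHSZ} is used in the proofs. We do not revisit the applications made there to periodicity and to $K(r)$-localization.

\subsection{Summary of the contents}
Section~\ref{sec:actions} collects standard background. Section~\ref{sec:formulas} proves Theorem~\ref{thm:formula} and the rigidity statement, and Section~\ref{sec:deformations} combines them to prove Theorem~\ref{thm:deformation}. Section~\ref{sec:top} deduces Theorems~\ref{thm:model} and~\ref{thm:orientation}. Section~\ref{sec:height}, which is not needed for the main theorem, proves Theorem~\ref{thm:height}.

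\subsection{Acknowledgements}
The ring $R(k,m)$, the map $f$ and the plan of proving $I_h=\mm$ come from \cite{BHSZ}, as does the construction of $\phi$ by norming a Real orientation. Theorem~\ref{thm:formula} is a closed form of the recursion in \cite[Theorem 1.1 and Proposition 3.5]{BHSZ}. It is classical that isomorphisms of formal group laws compose like additive series in a range determined by the height; compare the formulas for $BP_*BP$ modulo invariant ideals in \cite[Section 4.3]{Ravenel}. The arithmetic of additive polynomials under composition goes back to Ore \cite{Ore}, and Proposition~\ref{prop:rigid} is an elementary instance of the rigidity of finite \'etale subgroups. What is new here is the reduction of the theorem to that rigidity.

\section{Formal group laws with group actions}\label{sec:actions}

Formal group laws over graded rings are homogeneous, with variables in degree $-2$. We write $g_*F$ for the result of applying a ring map $g$ to the coefficients of $F$. Over a torsion-free ring there is at most one strict isomorphism between two given laws, since it must match their logarithms.

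\subsection{The ring $\Rn$}\label{sec:Rn}
We recall the $2$-typical form of \cite[Sections 5.4 and 11.3]{HHR}, using the facts on $2$-typical laws in \cite[Appendix A2]{Ravenel}. The Araki generators are defined by
\begin{equation}\label{eq:araki}
[2]_{\Fc}(x)=\sum_{i\geq 0}{}^{\Fc}\,v_ix^{2^i},\qquad v_0=2.
\end{equation}

The underlying spectrum of $\BPG$ is the smash product of $N$ copies of $BP$. The generator $\gamma$ permutes the factors cyclically, and $\gamma^N$ acts on each factor by complex conjugation. Thus $\Rn$ is torsion-free, $\Rn\otimes\Q$ is generated by the conjugates of $BP_*$, and $\gamma^N$ acts by $(-1)^d$ in degree $2d$.

The laws $\Fc_j=\gamma^j_*\Fc$ come from complex orientations of a single ring spectrum, so they are strictly isomorphic. The elements $t_i$ are defined by writing the strict isomorphisms $\psi_j\colon\Fc_j\to\Fc_{j+1}$ as
\begin{equation}\label{eq:psi}
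\psi_j(x)=\sum_{i\geq0}{}^{\Fc_{j+1}}\,\gamma^j(t_i)\,x^{2^i},\qquad t_0=1.
\end{equation}
Since $\Fc_N(x,y)=-\Fc(-x,-y)$, uniqueness of strict isomorphisms gives
\begin{equation}\label{eq:inverse}
\psi_{N-1}\circ\cdots\circ\psi_0(x)=-[-1]_{\Fc}(x).
\end{equation}

For completeness, here is why the $G\cdot t_i$ are polynomial generators. Quillen's description of $BP_*BP$, applied to the chain $\Fc_1\to\cdots\to\Fc_N$, shows that $\Rn$ is polynomial on the $v_i$ and the $\gamma^jt_i$ with $1\leq j<N$. Write $\log_{\Fc}(x)=\sum\ell_ix^{2^i}$. Modulo decomposables, \eqref{eq:psi} gives $t_i\equiv\ell_i-\gamma\ell_i$, and \eqref{eq:araki} gives $v_i\equiv(2-2^{2^i})\ell_i$. Hence $\sum_{j=0}^{N-1}\gamma^jt_i\equiv2\ell_i$ is congruent to a unit multiple of $v_i$, and $t_i$ can replace $v_i$ as a generator.

\subsection{Lubin--Tate theories and the Morava stabilizer group}
Over a ring $A=A_0[u^{\pm1}]$ with $|u|=2$, a homogeneous law $F$ corresponds to the ungraded law $\widetilde F(x,y)=uF(x/u,y/u)$ over $A_0$. Heights and deformations refer to $\widetilde F$. A graded automorphism $g$ of $A$ together with a strict isomorphism $\theta\colon F\to g_*F$ corresponds to the automorphism $g|_{A_0}$ together with the isomorphism $g(u)\theta(x/u)\colon\widetilde F\to g_*\widetilde F$. The Morava stabilizer group $\G(k,\Gamma)$ is the group of such pairs for a law $\Gamma$ over $k[u^{\pm1}]$.

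We use the theorems of Lubin--Tate \cite[Proposition 1.1, Theorem 3.1]{LT} and Goerss--Hopkins--Miller \cite[Section 7]{GH}, \cite{Rezk} in the following form.

\begin{theorem}\label{thm:LT}
Let $k$ be a perfect field of characteristic $2$, and let $F$ be a $2$-typical law over $A=W(k)[\![u_1,\ldots,u_{h-1}]\!][u^{\pm1}]$. Suppose that $v_i=u_iu^{2^i-1}$ for $1\leq i<h$ and that $v_h$ is a unit. Let $\Gamma$ be the reduction of $F$ to $k[u^{\pm1}]$.
\begin{enumerate}
\item The law $\Gamma$ has height $h$, and $F$ is a universal deformation of $\Gamma$.
\item Reduction identifies $\G(k,\Gamma)$ with the group of pairs $(g,\theta)$, where $g$ is a graded automorphism of $A$ and $\theta\colon F\to g_*F$ is a strict isomorphism.
\item There is an $E_\infty$-ring $E(k,\Gamma)$, functorial in $(k,\Gamma)$, with $\pi_*E(k,\Gamma)=A$ and with a complex orientation whose law is $F$. On homotopy groups, this functor gives the induced maps of universal deformation rings. In particular, $(g,\theta)$ acts by $g$.
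\end{enumerate}
\end{theorem}

Since $A$ is torsion-free, $g$ determines $\theta$. We may therefore regard $\G(k,\Gamma)$ as the group of graded automorphisms of $A$ that preserve $F$ up to strict isomorphism.

\section{Composites of additive polynomials}\label{sec:formulas}

\subsection{The composition formula}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
We work over $\Rn/I_r$, and $\equiv$ denotes congruence modulo $x^{2^r+1}$.

By \eqref{eq:araki}, $[2]_{\Fc}(x)\equiv v_rx^{2^r}$. Strictly isomorphic laws have conjugate $2$-series, so also $[2]_{\Fc_j}(x)\equiv v_rx^{2^r}$ for every $j$. Comparing with the $\gamma^j$-conjugate of \eqref{eq:araki}, we find that $\gamma^jv_i=0$ for $i<r$.

For $1<a+b<2^r$, the coefficient of $x^ay^b$ in $\Fc$ is an element of $BP_*$ of positive degree less than $|v_r|$, so it lies in $(v_1,\ldots,v_{r-1})$. Therefore $\Fc_j(x,y)-x-y$ involves only monomials $x^ay^b$ with $a,b\geq1$ and $a+b\geq2^r$. It follows that
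\begin{equation}\label{eq:additive}
\Fc_j(A(x),B(x))\equiv A(x)+B(x)\qquad\text{for } A\in(x),\ B\in(x^2).
\end{equation}
Applying this to \eqref{eq:psi} gives $\psi_j\equiv T_j$. Applying it to $x=\Fc([-1]_{\Fc}(x),[2]_{\Fc}(x))$, and using $2=0$, gives $-[-1]_{\Fc}(x)\equiv x+v_rx^{2^r}$. Now substitute both into \eqref{eq:inverse}.
\end{proof}

\begin{remark}
For $n\geq2$, the generators $t_i'$ belonging to the subgroup $\langle\gamma^2\rangle$ are defined by $\psi_1\circ\psi_0(x)=\sum^{\Fc_2}t_i'x^{2^i}$. By \eqref{eq:additive}, $t_r'$ agrees modulo $I_r$ with the coefficient of $x^{2^r}$ in $T_1\circ T_0$, which is $\sum_{i=0}^r\gamma(t_i)\,t_{r-i}^{2^i}$. This recovers the recursion \cite[Theorem 1.1]{BHSZ}. We will not need it.
\end{remark}

\subsection{Rigidity}
Let $B$ be a commutative $\F_2$-algebra. The polynomials $\sum b_ix^{2^i}$ over $B$ are additive, and form a ring of characteristic $2$ under addition and composition, with identity $x$. We write $S^{\circ j}$ for powers in this ring. Since $N$ is a power of $2$,
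\begin{equation}\label{eq:power}
(x+sx^{2^m})^{\circ N}=x+(sx^{2^m})^{\circ N}=x+s^\beta x^{2^h}\qquad\text{for all }s\in B.
\end{equation}
The next proposition says that, to first order, these are the only factorizations of their kind.

\begin{proposition}\label{prop:rigid}
Let $\af\subseteq B$ be an ideal with $\af^2=0$, and let $t\in B$ be a unit. Suppose that the polynomials
\[
T_j=x+\sum_{i=1}^mb_{j,i}x^{2^i}\qquad(0\leq j<N)
\]
are all congruent to $x+tx^{2^m}$ modulo $\af$, and that $T_{N-1}\circ\cdots\circ T_0=x+vx^{2^h}$ for some $v\in B$. Then there is an $s\in B$ such that $T_j=x+sx^{2^m}$ for all $j$.
\end{proposition}

\begin{proof}
By \eqref{eq:power}, $v=t^\beta(1+\varepsilon)$ with $\varepsilon\in\af$. Put $s=t(1+\varepsilon)$ and $S=x+sx^{2^m}$. Since $(1+\varepsilon)^2=1$ and $\beta$ is odd, we have $s^\beta=v$. Thus
\[
T_{N-1}\circ\cdots\circ T_0=S^{\circ N}.
\]

Write $T_j=S+\delta_j$, so that $\delta_j\in\af[x]$. Every $y\in\af[x]$ has $y^2=0$, and hence $T_j(y)=y$. Consequently
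\[
T_j(S^{\circ j}+y)=S^{\circ(j+1)}+\delta_j\circ S^{\circ j}+y .
\]
Applying $T_0,\ldots,T_{N-1}$ in turn to $x$, we obtain
\[
\sum_{j=0}^{N-1}\delta_j\circ S^{\circ j}=0.
\]
If $\delta_j\neq0$, its degree lies between $2$ and $2^m$. The polynomial $S^{\circ j}$ has degree $2^{mj}$ and unit leading coefficient, so $\delta_j\circ S^{\circ j}$ is then nonzero, with degree in the interval $(2^{mj},2^{m(j+1)}]$. These intervals are disjoint, so the sum can vanish only if every $\delta_j$ is zero.
\end{proof}

\section{Deformations with group actions}\label{sec:deformations}

\subsection{The ideal $I_h$ to first order}
In the ring $C=\Rnm[t_m^{-1}]$, consider the ideal
\[
J=(2,\ \gamma^jt_i,\ \gamma^jt_m-t_m\ :\ 1\leq i<m,\ 0\leq j<N).
\]
The quotient $C/J$ is $\F_2[t_m^{\pm1}]$.

\begin{proposition}\label{prop:firstorder}
In $C$ we have $J=I_h+J^2$ and $v_h\equiv t_m^\beta\pmod J$.
\end{proposition}

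\begin{proof}
Modulo $J$, each $T_j$ is $x+t_mx^{2^m}$, so their composite is $x+t_m^\beta x^{2^h}$ by \eqref{eq:power}. Starting from $I_1=(2)\subseteq J$, Theorem~\ref{thm:formula} shows successively that $v_1,\ldots,v_{h-1}\in J$, and then that $v_h\equiv t_m^\beta$. In particular, $I_h\subseteq J$.

Now let $B=C/(I_h+J^2)$ and $\af=JB$. Over $B$, the composite of the $T_j$ is a polynomial of degree at most $2^h$. The congruence of Theorem~\ref{thm:formula} for $r=h$ is therefore an equality:
\[
T_{N-1}\circ\cdots\circ T_0=x+v_hx^{2^h}.
\]
By Proposition~\ref{prop:rigid}, the $T_j$ are all equal to a single polynomial $x+sx^{2^m}$. This says that the generators of $J$ vanish in $B$.
\end{proof}

\subsection{Universal deformation of $\Gamma_h$}

\begin{proof}[Proof of Theorem~\ref{thm:deformation}]
Write $A=R(k,m)$ and $\mm_0=\mm\cap A_0$. The last element of the list $G\cdot(u-\gamma u)$ is $\gamma^{N-1}u+u$, which is congruent to $2u$ modulo the earlier ones. Thus
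\[
\mm=(2,\ \gamma^jt_i,\ \gamma^ju-u\ :\ 1\leq i<m,\ 0\leq j<N).
\]
It follows that $A=A_0[u^{\pm1}]$, that $\mm=\mm_0A$, and that $A_0$ is the power series ring over $W(k)$ on the elements
\[
u^{1-2^i}\gamma^jt_i\quad(1\leq i<m,\ 0\leq j<N),\qquad u^{-1}\gamma^ju-1\quad(1\leq j<N).
\]
There are $N(m-1)+N-1=h-1$ of these, and $\mm_0$ is the maximal ideal.

The map $f$ factors through $C$. The element $f(\gamma^jt_m-t_m)=(\gamma^ju)^q-u^q$ is the product of $\gamma^ju-u$ and a factor congruent to $qu^{q-1}$ modulo $\mm$. That factor is a unit, so $JA=\mm$. Proposition~\ref{prop:firstorder} now gives
\[
\mm=I_h+\mm^2,\qquad v_h\equiv u^{q\beta}=u^{2^h-1}\pmod\mm .
\]
By Nakayama's lemma, applied in $A_0$, we have $\mm=I_h$.

The elements $u_i=v_iu^{1-2^i}$ for $1\leq i<h$, together with $2$, therefore generate $\mm_0$. So the map $W(k)[\![u_1,\ldots,u_{h-1}]\!]\to A_0$ is surjective. Its source and target are isomorphic Noetherian rings, so it is an isomorphism. Theorem~\ref{thm:LT}(1) completes the proof.
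\end{proof}

\section{An equivariant Lubin--Tate spectrum}\label{sec:top}

\subsection{The classical Lubin--Tate spectrum}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
The reduction of $f$ modulo $\mm$ takes values in $\F_2[u^{\pm1}]$ and does not depend on $k$. Hence the same is true of the coefficients of $\Gamma_h$. We have just verified the hypotheses of Theorem~\ref{thm:LT} for $(R(k,m),F_h)$, so we obtain $E(k,\Gamma_h)$ with homotopy $R(k,m)$. It is functorial in $k$. An extension $k\to k'$ induces the evident map $R(k,m)\to R(k',m)$, because that map carries $F_h$ to $F_h$.

The subgroup $\Gal\ltimes k^\times[q]$ fixes the image of $f$, and so fixes $F_h$. Since $f$ is $G$-equivariant, $f_*\psi_0$ is a strict isomorphism $F_h\to\gamma_*F_h$. By Theorem~\ref{thm:LT}(2), the action of $G(k,m)$ on $R(k,m)$ therefore defines a homomorphism $G(k,m)\to\G(k,\Gamma_h)$. By part (3), the resulting action on $\pi_*E(k,\Gamma_h)$ is the given one.

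This homomorphism is injective because the action is faithful. Indeed, an element acting trivially on $W(k)$ has trivial Galois component, so it has the form $\gamma^a\zeta$. If it also fixes $u$, then $\gamma^au=\zeta u$. This forces $\gamma^a\in\{1,\gamma^N\}$ and $\zeta=\pm1$. As $\zeta$ has odd order, $\zeta=1$ and $\gamma^a=1$.
\end{proof}

\subsection{$E(k,\Gamma_h)$ as an equivariant spectrum}
We regard $E=E(k,\Gamma_h)$ as a cofree genuine $G$-spectrum. By \eqref{eq:inverse}, the subgroup $C_2$ acts through the formal inverse. Let $\rho$ and $\sigma$ be the regular and sign representations of $C_2$, and $a_\sigma$ the Euler class. We use the following published results.
\begin{enumerate}
\item[(a)] The cofree $G$-spectrum associated to an $E_\infty$-ring with a $G$-action by $E_\infty$-maps is a commutative $G$-ring spectrum \cite{BH}, \cite[Section 2.2]{HM}. In particular, there is a counit $N_{C_2}^Gi_{C_2}^*E\to E$.
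\item[(b)] Every Lubin--Tate theory at the prime $2$, with the formal inverse action of $C_2$, has a Real orientation \cite[Theorem 1.1]{HS}.
\item[(c)] Real orientations correspond to homotopy ring maps out of $\MUR$, and a Real orientation $\bar x$ of $E$ gives $E^\bigstar(\mathbb{CP}^\infty)=E^\bigstar[\![\bar x]\!]$. Quillen's ring maps $BP\to MU_{(2)}\to BP$ have Real refinements. The $v_i$ lift to classes $\bar v_i\in\pi_{(2^i-1)\rho}^{C_2}\BPR$ with $a_\sigma^{2^{i+1}-1}\bar v_i=0$ \cite[Sections 2 and 4]{HK}.
\end{enumerate}

The next lemma is part of the strong evenness theorem of Hahn and Shi \cite{HS}. They state that theorem for the Honda law, so we include a proof for $\Gamma_h$.

\begin{lemma}\label{lem:lift}
The restriction $\pi_{d\rho}^{C_2}E\to\pi_{2d}E$ is surjective for every $d$.
\end{lemma}

\begin{proof}
By (b) and (c), there is a homotopy ring map $\BPR\to i^*_{C_2}E$. Let $w_i\in\pi_*E$ be the image of $v_i$ under it. Its formal group law is strictly isomorphic to $F_h$. Comparing $2$-series shows that $(2,w_1,\ldots,w_{h-1})=I_h=\mm$ and that $w_h$ is a unit. Since $E$ is cofree, $\bar v_h$ maps to a unit, and so $a_\sigma$ is nilpotent on $E$. The $RO(C_2)$-graded homotopy fixed point spectral sequence therefore converges strongly.

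In the degrees $*\rho$, its zero line is all of $\pi_{2*}E$, and we must show that this line supports no differentials. If it survives to the $r$th page, then $d_r$ restricts to a derivation from $\pi_*E$ to a module killed by $2$. This derivation vanishes on multiples of $2$, on squares and on the $w_i$. Hence it vanishes on the elements $y_i=w_iw_h^{-1}u^{2^h-2^i}$ for $1\leq i<h$. Every element of $\pi_0E/2=k[\![y_1,\ldots,y_{h-1}]\!]$ is a finite sum of squares times monomials in the $y_i$, so $d_r$ vanishes on $\pi_0E$. Finally, $u^{2^h-1}\in w_h\cdot\pi_0E$ and $2^h-1$ is odd, so $d_r(u)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orientation}]
Let $\bar x_0$ be a Real orientation of $E$, with underlying complex orientation $x_0$. A complex orientation with law $F_h$ can be written as $x_0+\sum_{i\geq1}a_ix_0^{i+1}$ with $a_i\in\pi_{2i}E$. Lifting the $a_i$ by Lemma~\ref{lem:lift}, we refine it to a Real orientation. Since $F_h$ is $2$-typical, (c) then gives a homotopy ring map $\BPR\to i_{C_2}^*E$ that induces $f|_{BP_*}$ on underlying homotopy. Apply the norm, which is symmetric monoidal, and compose with the counit:
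\[
\MUG\longrightarrow\BPG\longrightarrow N_{C_2}^Gi_{C_2}^*E\longrightarrow E.
\]
Let $\phi$ be the composite of the last two maps. Then $\pi_*^e\phi$ and $f$ are $G$-equivariant ring maps that agree on $BP_*$. The conjugates of $BP_*$ generate $\Rn$ rationally, and $R(k,m)$ is torsion-free, so $\pi_*^e\phi=f$.
\end{proof}

\section{The height of $\BPG\langle m\rangle$}\label{sec:height}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
Over $\Rnm$, the composite of the $T_j$ has degree at most $2^h$. Thus (1) is immediate from Theorem~\ref{thm:formula}.

For (2), consider a ring map from $\Rnm$ to a field which kills $2,v_1,\ldots,v_h$. Over this field the composite of the $T_j$ is $x$. Degrees multiply under composition, so every $T_j$ is $x$, and every $\gamma^jt_i$ maps to zero. Hence $v_1,\ldots,v_h$ is a homogeneous system of parameters in $\Rnm/2$, which is a polynomial ring in $h$ variables. As in \cite[Corollary 3.3]{CH}, it is therefore a regular sequence.

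For (3), the finitely generated graded $C$-module $M=J/I_h$ satisfies $M=JM$ by Proposition~\ref{prop:firstorder}. By Nakayama's lemma it is annihilated by some $e\in C$ with $e\equiv1\pmod J$. Taking the degree zero component, we may assume that $e$ is homogeneous. Choose $a$ with $t_m^ae\in\Rnm$, and put $D=v_h\cdot t_m\cdot t_m^ae$. Inverting $D$ inverts $t_m$ and kills $M$, and $D$ is congruent to a power of $t_m$ modulo $J$. So $D^{-1}\Rnm/I_h\cong C/J=\F_2[t_m^{\pm1}]$, and $v_h$ maps to $t_m^\beta$.
\end{proof}

\begin{remark}
Let $c_i$ be the coefficient of $x^{2^i}$ in $T_{N-1}\circ\cdots\circ T_0$. Theorem~\ref{thm:formula} gives $I_r=(2,c_1,\ldots,c_{r-1})$ by induction on $r$. Let $L$ be an algebraically closed field of characteristic $2$ and let $v\in L^\times$. The ring maps $\Rnm/I_h\to L$ with $v_h\mapsto v$ are then exactly the factorizations of $x+vx^{2^h}$ into $N$ additive polynomials of degree $2^m$ with linear term $x$. By \cite{Ore}, taking kernels of the partial composites identifies these with the flags $V_1\subset\cdots\subset V_N$ in the $\F_2$-vector space of roots, where $\dim V_j=jm$. The number of such flags is
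\[
\prod_{i=1}^h(2^i-1)\Big/\prod_{i=1}^m(2^i-1)^N .
\]
By Theorem~\ref{thm:height}(2) and a Poincar\'e series count, this is also the dimension of $\Rnm/(2,v_1,\ldots,v_h)$. Carrick and Hill computed that dimension in terms of Gaussian binomial coefficients and asked for a modular interpretation \cite{CH}. The flags provide one.
\end{remark}

\end{document}
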